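\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\elo}{\underline{e}}
\newcommand{\ehi}{\overline{e}}

\title{Binary collective decisions without integer games:\\ a characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the rules for choosing between two options that a finite mechanism without transfers can implement in mixed Nash equilibrium. The rules may be random. They must be monotone and satisfy one further condition, on disjoint coalitions. Every such rule can be implemented even in correlated equilibrium, while no other rule can be implemented by any compact and continuous mechanism. A non-constant deterministic rule is implementable exactly when it is monotone and neutral, which excludes all supermajority rules. For these rules lotteries are unnecessary: in particular, a finite deterministic mechanism implements majority rule in correlated equilibrium.
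\end{abstract}

\section{Introduction}

Parliaments, boards and electorates decide between two options under many different rules. Ordinary motions need a majority, amendments need a supermajority, shareholders have unequal weights, and ties go to the chair or to a coin. In each case a sincere vote delivers the intended result, but the voting game usually has other equilibria. If everyone expects a landslide, no single ballot matters, and the landslide is an equilibrium whatever the voters want. One would like a procedure in which every equilibrium respects the rule.

For majority rule, \citet{KN23} provide one. In their Bloc formation mechanism, each agent casts a vote and nominates other agents, and a lottery is held unless a majority votes alike and nominates only its own members. They prove that all pure equilibria select the majority option, and \citet{KN26} cover mixed equilibria. The mechanism is finite, so it avoids the integer games of the general theory, and it uses no transfers. We ask which other rules can be implemented in this way, and whether the lotteries are needed.

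Our first contribution is a complete answer to the first question, for any number of agents and for random as well as deterministic rules. A rule is implementable in mixed Nash equilibrium by a finite mechanism if and only if it is monotone and \emph{non-redundant}. Non-redundancy forbids two disjoint coalitions from each obtaining, separately, all of a gain that they obtain together. When the two conditions hold, our Graded bloc mechanism delivers the prescribed outcome in every \emph{correlated} equilibrium. When one fails, every mechanism with compact message spaces and a continuous outcome function has a mixed Nash equilibrium with the wrong outcome.

For non-constant deterministic rules, the conditions reduce to monotonicity and neutrality. Thus weighted majorities without ties, casting votes and majorities of majorities are implementable, while supermajority rules are not. Majority rule with an odd number of agents is the only anonymous rule in this class.

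Our second contribution is to remove the lotteries. Every implementable deterministic rule, including majority rule, is implemented in correlated equilibrium by a finite mechanism that never randomizes. We also treat set-valued rules and deterministic rules with more than two options. Finally, we show that if correlated equilibrium is replaced by coarse correlated equilibrium or by rationalizability, dictatorships are the only non-constant deterministic rules left.

Section \ref{sec:lit} reviews related work, and Section \ref{sec:model} gives the model and the characterization. Section \ref{sec:GB} deals with sufficiency and Section \ref{sec:nec} with necessity. Section \ref{sec:JD} presents the deterministic mechanism, Section \ref{sec:ext} the extensions, and Section \ref{sec:con} concludes. The longer proofs are in the appendix.

\section{Review of the literature}\label{sec:lit}

The closest papers are \citet{KN23,KN26}, which respond to the impossibility results of \citet{Xiong21} for voting mechanisms.\footnote{Our account of \citet{KN26} rests on its abstract. Detailed comparisons refer to \citet{KN23}.} Both of our mechanisms use their idea of nominations and blocs. The effective bloc is their notion, and so is the plan of proving first that votes are sincere and then that nominations form a bloc. We adapt these tools to arbitrary rules and to correlated play. The impossibility result needs a different method.

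In the general theory, monotonicity and no veto power suffice for Nash implementation with three or more agents \citep{Maskin99}. Lotteries allow one to dispense with no veto power under mild conditions \citep{Bochet07,BO08}, and \citet{MR12} study mixed equilibria. These constructions do not give finite mechanisms free of unwanted mixed equilibria. \citet{Jackson92} shows by example that finite mechanisms may be unable to exclude such equilibria, and \citet{CKR22} study which of them can be excluded with two agents. With lotteries \emph{and transfers}, Maskin monotonicity characterizes implementation by finite mechanisms, both in mixed Nash equilibrium \citep{CKSX22} and in correlated equilibrium \citep{BCS25}. Our results identify exactly what is lost without transfers when there are two options.

With two options, every mechanism induces a zero-sum game between two teams. \citet{vSK97} analyze the case in which one team is a single player. In general the teams' maxmin and minmax values differ \citep{SV19}. Our necessity proof is modeled on the deformation and intersection arguments of critical point theory \citep[see][]{Rab86}, but it uses only a fixed point theorem.

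Letting the players generate a random draw is the idea behind jointly controlled lotteries \citep{AM95}, and \citet{Walsh23} uses modular arithmetic to derandomize mechanisms. Here the additional task is to control all equilibria, including those in which the draw is not uniform.

\section{Model}\label{sec:model}

A set $I=\{1,\dots,n\}$ of agents chooses an option from $A=\{a,b\}$. Throughout, $x$ and $y$ denote the two options in either order. Preferences are strict and commonly known among the agents. We identify a preference profile with the set $S\subseteq I$ of agents who prefer $a$, and write $S_a=S$ and $S_b=I\setminus S$. Each agent maximizes the probability of her preferred option.

A social choice function (SCF) is a map $f:2^I\to[0,1]$, where $f(S)$ is the probability of $a$. Let
\[
f_a(C)=f(C),\qquad f_b(C)=1-f(I\setminus C),
\]
so that $f_x(C)$ is the probability of $x$ when its supporters are exactly $C$. The SCF is \emph{deterministic} if its values lie in $\{0,1\}$, \emph{neutral} if $f_a=f_b$, and \emph{anonymous} if $f(S)$ depends only on $|S|$. It is \emph{monotone} if $C\subseteq D$ implies $f(C)\le f(D)$, in which case $f_b$ is monotone too.

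\subsection{Implementation notions}

A mechanism consists of nonempty message spaces $M_i$ and a map $g:M=\prod_iM_i\to[0,1]$, the probability of $a$. We write $g_a=g$ and $g_b=1-g$. The mechanism is \emph{deterministic} if $g$ takes values in $\{0,1\}$. It is \emph{regular} if each $M_i$ is a compact metric space and $g$ is continuous. Finite mechanisms are regular, and regular mechanisms have a mixed Nash equilibrium at every profile \citep{Gli52}.

In a finite mechanism, a correlated equilibrium \citep{Aumann74} is a distribution $\mu$ on $M$ such that no agent gains by replacing her recommended message by a function of it. Random replacements are then unprofitable as well.

\begin{definition}
A regular mechanism \textbf{implements $f$ in mixed Nash equilibrium} if, at each $S$, every mixed Nash equilibrium selects $a$ with probability $f(S)$.

A finite mechanism \textbf{implements $f$ in correlated equilibrium} if, at each $S$, it has a pure Nash equilibrium, and $g(m)=f(S)$ for every $m$ in the support of every correlated equilibrium.
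\end{definition}

The second notion implies the first. It also implies that the long-run frequency of wrong outcomes vanishes when agents learn by regret matching \citep{HM00}.

\subsection{A discussion on redundant coalitions}

Suppose that a rule lets each of two disjoint coalitions impose $a$. If a mechanism gives both of them this power and both use it, then no single agent can change the result. The outcome $a$ is then an equilibrium even when everyone prefers $b$. This suggests the following condition.

\begin{definition}
An SCF $f$ is \textbf{non-redundant} if, for each option $x$ and all disjoint $C,D\subseteq I$,
\[
f_x(C)=f_x(D)=f_x(C\cup D)\quad\Longrightarrow\quad f_x(C)=f_x(\emptyset).
\]
\end{definition}

The argument above is only a motivation. An equilibrium need only resist unilateral deviations, so it is not evident that an implementing mechanism must give a coalition any such power. Our main result says that the condition is nevertheless the right one.

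\begin{proposition}\label{prop:main}
For any SCF $f$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] some regular mechanism implements $f$ in mixed Nash equilibrium;
\item[(ii)] some finite mechanism implements $f$ in correlated equilibrium;
\item[(iii)] $f$ is monotone and non-redundant.
\end{enumerate}
\end{proposition}

Clearly (ii) implies (i). Propositions \ref{prop:GB} and \ref{prop:nec} give the other two implications. We call $f$ \emph{implementable} when these statements hold.

\section{A simultaneous mechanism}\label{sec:GB}

In this section $f$ is monotone and non-redundant. The Graded bloc (GB) mechanism applies $f$ to the votes and then slightly penalizes any side that has failed to form a bloc.

\subsection{Graded blocs}

Each agent $i$ sends a vote $v_i\in A$ and a nomination $c_i\subseteq I$. Given a message profile $m$, let $V_x$ be the set of agents who vote for $x$, and let
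\[
L_x=\{i\in V_x:\ c_i\subseteq V_x\text{ and }f_x(c_i)=f_x(V_x)\}.
\]
An agent in $L_x$ names a group of $x$-voters that would suffice to obtain what all the $x$-voters obtain.

\begin{definition}
A set $B\subseteq L_x$ is an \textbf{$x$-bloc} if $f_x(B)=f_x(V_x)$ and $c_i\subseteq B$ for all $i\in B$.
\end{definition}

If $f_x(V_x)=f_x(\emptyset)$, the empty set is an $x$-bloc. If $L_x=V_x$, then $V_x$ is an $x$-bloc. The \emph{deficit} of $x$ is
\[
d_x(m)=\begin{cases}0&\text{if there is an $x$-bloc},\\ 2n-|V_x|-|L_x|&\text{otherwise.}\end{cases}
\]
In the second case $L_x\ne V_x$, so $1\le d_x(m)\le 2n$. Let $\gamma$ be the smallest distance between two distinct values of $f$ (with $\gamma=1$ if $f$ is constant), and put $\varepsilon=\gamma/(5n)$. The GB mechanism selects $x$ with probability
\begin{equation}\label{eq:GB}
g_x(m)=f_x(V_x)+\varepsilon\,\bigl(d_y(m)-d_x(m)\bigr).
\end{equation}
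The two probabilities sum to one. They are nonnegative, because $d_x(m)>0$ implies $f_x(V_x)>f_x(\emptyset)$ and hence $f_x(V_x)\ge\gamma>2n\varepsilon$.

\subsection{Effective blocs and sincere votes}

The next lemma is the only place where the construction uses non-redundancy.

\begin{lemma}\label{lem:eff}
If $m$ has an $x$-bloc, then it has one that is contained in all the others. We call it the effective $x$-bloc and denote it by $K_x(m)$.
\end{lemma}

\begin{proof}
If $f_x(V_x)=f_x(\emptyset)$, take the empty set. Otherwise, let $B$ and $B'$ be $x$-blocs. By monotonicity,
\[
f_x(B)=f_x(B')=f_x(B\cup B')=f_x(V_x)>f_x(\emptyset).
\]
Non-redundancy implies that $B\cap B'$ is nonempty. Each $i\in B\cap B'$ has $c_i\subseteq B\cap B'$ and $f_x(c_i)=f_x(V_x)$, so $B\cap B'$ is an $x$-bloc. The intersection of all $x$-blocs is therefore an $x$-bloc.
\end{proof}

\begin{lemma}\label{lem:vote}
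Suppose that $i$ votes for $y$ in $m$, and let $m'$ be obtained by changing only her vote. Then $g_x(m')\ge g_x(m)$. If equality holds, then $d_a(m)=d_b(m)=0$ and $i\notin K_y(m)$.
\end{lemma}

\begin{proof}
If the change raises $f_x(V_x)$, then $g_x$ rises by at least $\gamma-4n\varepsilon>0$. Otherwise $f_x(V_x)$ and $f_y(V_y)$ are both unchanged. In that case $V_x$ gains a member, $L_x$ loses none, and every $x$-bloc of $m$ is an $x$-bloc of $m'$. Hence $d_x(m')\le d_x(m)$, strictly if $d_x(m)>0$. The same reasoning applied to the reverse change shows that every $y$-bloc of $m'$ is a $y$-bloc of $m$, and that $d_y(m)\le d_y(m')$, strictly if $d_y(m')>0$.

The inequality follows from \eqref{eq:GB}. Equality requires $d_x(m)=d_y(m')=0$. Then $m'$ has a $y$-bloc, which excludes $i$ and is also a $y$-bloc of $m$.
\end{proof}

\subsection{Correlated implementation}

\begin{proposition}\label{prop:GB}
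If $f$ is monotone and non-redundant, the GB mechanism implements it in correlated equilibrium.
\end{proposition}

The proof is in Appendix \ref{app:GB}. Its idea is to use only deviations that are harmless at every profile in the support of the equilibrium, so that what an agent infers from her recommendation is irrelevant. Voting sincerely is such a deviation. It follows that effective blocs consist of sincere voters, and that everyone is sincere when there is a deficit. If $x$ has a deficit, some supporter of $x$ has made an unsuitable nomination, and she can nominate all the supporters of $x$ instead. This helps where $x$ has a deficit. It costs nothing elsewhere, since her old nomination kept her out of the effective bloc.

\medskip
\noindent\textit{Example 1:} Take majority rule with $n=5$, so that $\varepsilon=1/25$, and let $S=\{1,2,3\}$. Suppose that all agents vote for $b$ and nominate $\{3,4,5\}$. Both deficits are zero and $b$ wins. If agent 3 changes her vote, $L_b$ becomes empty and $d_b=10-4=6$. Option $a$ is then selected with probability $6/25$, so the original profile is not an equilibrium.

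\section{The limits of implementation}\label{sec:nec}

\subsection{Comparing equilibria across profiles}

Fix any regular mechanism. Let $\elo(S)$ and $\ehi(S)$ be the smallest and the largest probability of $a$ among its mixed Nash equilibria at $S$. Both exist, since the set of equilibria is nonempty and compact.

\begin{lemma}\label{lem:chains}
Let $C$ and $D$ be disjoint subsets of $U\subseteq I$. Then $\elo(C)\le\ehi(U)$. Moreover, if $\elo(C)=\elo(D)=\ehi(U)$, then some mixed Nash equilibrium at the profile $\emptyset$ selects $a$ with this common probability.
\end{lemma}

The proof is in Appendix \ref{app:chains}. It considers long sequences of strategy profiles in which the supporters of $a$ improve their strategies forward in time and the supporters of $b$ improve theirs backward in time. The probability of $a$ can only rise along such a sequence. Since it is bounded, the sequence must pass close to an equilibrium.

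A fixed point argument then joins three sequences at one strategy profile $\sigma$: those for $C$ and $D$ end there, and the one for $U$ starts there. The probability of $a$ at $\sigma$ is thus squeezed between $\max\{\elo(C),\elo(D)\}$ and $\ehi(U)$. If the three numbers coincide, there is no room for further improvement, and $\sigma$ is an equilibrium at both $C$ and $D$. Every agent prefers $b$ in at least one of these profiles, so $\sigma$ is also an equilibrium when all agents prefer $b$.

\begin{proposition}\label{prop:nec}
If a regular mechanism implements $f$ in mixed Nash equilibrium, then $f$ is monotone and non-redundant.
\end{proposition}

\begin{proof}
Here $\elo=\ehi=f$. Lemma \ref{lem:chains} with $D=\emptyset$ gives monotonicity. With $U=C\cup D$ it gives non-redundancy for $a$. Exchanging the names of the options gives non-redundancy for $b$.
\end{proof}

\subsection{Supermajorities and ties}

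\begin{proposition}\label{prop:det}
A non-constant deterministic SCF is implementable if and only if it is monotone and neutral. It is implementable and anonymous if and only if $n$ is odd and it is majority rule.
\end{proposition}

\begin{proof}
Let $f$ be non-constant, deterministic and monotone, so that $f_x(\emptyset)=0$ for both $x$. Non-redundancy for $x$ says that no two disjoint coalitions have $f_x=1$. By monotonicity, this is equivalent to $f_x(C)+f_x(I\setminus C)\le1$ for all $C$. The inequalities for $a$ and $b$ together say that $f(C)+f(I\setminus C)=1$, which is neutrality. If $f$ is also anonymous, it selects $a$ exactly when $|S|\ge q$ for some integer $q$, and neutrality means $2q=n+1$.
\end{proof}

The second statement parallels the theorem of \citet{May52}, with implementability taking the place of neutrality and responsiveness.

Let $n=2p+1$, and suppose that a reform needs $p+k$ supporters, where $2\le k\le p+1$. No regular mechanism implements this rule in mixed Nash equilibrium. Yet for $k\le p$ the rule satisfies Maskin's sufficient conditions, and \citet{KN23} give a sequential mechanism for it, using subgame perfection. For supermajorities, one must therefore refine the equilibrium concept, use transfers, or give up regularity.

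\medskip
\noindent\textit{Example 2:} Fix an integer $q$ with $n/2<q\le n$. An option wins if it has at least $q$ supporters, and otherwise a fixed lottery with full support is held. Non-redundancy fails exactly when there are two disjoint coalitions of size at least $n-q+1$ whose union has size at most $q-1$. The rule is therefore implementable if and only if $3q\le 2n+2$. In particular, when $n$ is even, majority rule is implementable with ties broken by any non-degenerate coin. By Proposition \ref{prop:det}, it is not implementable with ties broken in favor of a status quo.

\section{A mechanism without lotteries}\label{sec:JD}

In this section $f$ is non-constant, deterministic, monotone and neutral. Call $C$ \emph{winning} if $f(C)=1$. Exactly one of $C$ and $I\setminus C$ is winning, and any two winning coalitions intersect.

We define the Joint draw (JD) mechanism. Put $N=n^2+2$ and identify $I$ with $\mathbb Z_n$. Agent $i$ sends a vote $v_i\in A$, a winning coalition $c_i$, a guess $w_i\in\mathbb Z_N$, and an element $z_i$ of the group $\mathbb Z_N\times\mathbb Z_n\times\mathbb Z_n$. The \emph{draw} is $(\omega,j,h)=\sum_i z_i$.

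A nonempty set $B$ is \emph{closed} if $c_i\subseteq B$ for all $i\in B$. The set $I$ is closed, and every closed set is winning. Any two closed sets therefore meet, and their intersection is closed. Hence there is a smallest closed set $K$, which we call the \emph{core}. Its member $k$ with the lowest index is the \emph{leader}. The core and the leader depend only on the nominations. The outcome is determined as follows.
\begin{enumerate}
\item If all members of the core vote for the same option, that option wins.
\item If the core is divided and $w_k=\omega$, the leader's vote decides.
\item If the core is divided and $w_k\ne\omega$, the vote of $h$ decides when $h\in c_j$, and the vote of $j$ decides when $h\notin c_j$.
\end{enumerate}

\begin{proposition}\label{prop:JD}
The JD mechanism implements $f$ in correlated equilibrium. Hence every implementable deterministic SCF is implemented in correlated equilibrium by a finite deterministic mechanism.
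\end{proposition}

Constant rules are trivial, so the second sentence follows from the first and Proposition \ref{prop:det}. The first is proved in Appendix \ref{app:JD}. Any agent can make the draw uniform on her own. When both options have supporters, neither side can therefore do better or worse than under a uniform draw, and the reasoning of Section \ref{sec:GB} applies. When preferences are unanimous, nobody has a reason to keep the draw uniform. The guesses deal with this case: whatever the draw, some agent can overturn the unwanted option at no risk.

\section{Extensions}\label{sec:ext}

The results of this section are proved in Appendix \ref{app:ext}.

\subsection{Set-valued rules}

A designer may accept several outcomes, as \citet{KN23} do in the event of a tie. Let $F(S)\subseteq[0,1]$ be a nonempty interval of acceptable probabilities of $a$, with $F(\emptyset)=\{0\}$ and $F(I)=\{1\}$. Allowing different equilibria to have different outcomes turns out not to help.

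\begin{proposition}\label{prop:scc}
There is a regular mechanism whose mixed Nash equilibria at each $S$ all have their outcome in $F(S)$ if and only if some monotone and non-redundant SCF satisfies $f(S)\in F(S)$ for all $S$.
\end{proposition}

\subsection{More than two options}

Let the set of options be finite, and let a deterministic SCF be defined on all profiles of strict rankings. Mechanisms may use lotteries over all the options. Implementation in mixed Nash equilibrium now requires that every equilibrium select the prescribed option with probability one, for all expected utility representations of the rankings.

\begin{proposition}\label{prop:many}
A regular mechanism implements such an SCF in mixed Nash equilibrium if and only if one of the following holds:
\begin{enumerate}
\item[(a)] some agent always obtains her favorite option in the range of the SCF;
\item[(b)] the range has two options, and the SCF is a monotone and neutral function of the preferences between them.
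\end{enumerate}
In both cases a finite deterministic mechanism suffices.
\end{proposition}

\subsection{Weaker solution concepts}

We return to two options. A \emph{coarse} correlated equilibrium is a distribution on $M$ against which no agent gains by committing to a fixed message. The \emph{rationalizable} profiles form the largest product set $\prod_iQ_i$ in which every message in $Q_i$ is a best reply to some belief on $Q_{-i}$. Neither concept can replace correlated equilibrium in our results.

\begin{proposition}\label{prop:weak}
Let $f$ be non-constant and deterministic. Suppose that a finite mechanism selects $f(S)$ in every coarse correlated equilibrium at every $S$, or that it selects $f(S)$ at every rationalizable profile at every $S$. Then $f$ is a dictatorship.
\end{proposition}

For rationalizability, the obstacle is that the losing side receives its worst outcome, a situation excluded by the no-worst-alternative condition of \citet{BMT11}.

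\section{Conclusion}\label{sec:con}

With two options, monotonicity and non-redundancy determine exactly what finite mechanisms can implement without transfers. The answer is the same for mixed and for correlated equilibrium, and it does not change if compact message spaces are allowed. For deterministic rules, it does not change if lotteries are forbidden either.

Our analysis assumes complete information and strict preferences. Also, as in Bloc formation, a nomination can take on the order of $n$ bits. We do not know how short messages can be made, nor which rules are implementable on restricted domains with more options, such as the single-peaked one.

\appendix
\bigskip
\noindent\textbf{\Large Appendix}

\section{The Graded bloc mechanism}\label{app:GB}

\noindent\textit{Proof of Proposition \ref{prop:GB}.} Fix a profile $S$.

\medskip
\noindent\textbf{Step 1: a pure equilibrium exists.} For each $x$, let every member of $S_x$ send $(x,S_x)$. Both deficits vanish, so $x$ has probability $f_x(S_x)$. If $i\in S_x$ changes only her nomination, the votes are unchanged and $d_y$ remains zero, so $g_x$ does not rise. By Lemma \ref{lem:vote}, changing her vote as well does no better.

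\medskip
Now let $\mu$ be any correlated equilibrium.

\medskip
\noindent\textbf{Step 2: the votes give the right probability.} Consider the deviation in which an agent always votes for her preferred option and keeps her recommended nomination. By Lemma \ref{lem:vote} it never hurts her. It must therefore leave the outcome unchanged at every $m$ in the support of $\mu$. The equality case of the lemma shows that, at every such $m$ and for each $x$:
\begin{enumerate}
\item[(A)] if $d_x(m)>0$, all agents vote sincerely;
\item[(B)] if $d_x(m)=0$, then $K_x(m)\subseteq S_x$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:level}
f_x(V_x)=f_x(S_x)\quad\text{for both $x$, at every $m$ in the support of $\mu$.}
\end{equation}
If some deficit is positive, this follows from (A). Otherwise (B) gives $f_x(V_x)=f_x(K_x(m))\le f_x(S_x)$ for both $x$. Each side sums to one over $x$, so both inequalities are equalities.

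\medskip
\noindent\textbf{Step 3: there are no deficits.} Suppose that $d_x(m^*)>0$ for some $m^*$ in the support. By (A), $V_x=S_x$ at $m^*$. Since $L_x\neq V_x$, some $i\in S_x$ sends a message $(x,c)$ such that
\begin{equation}\label{eq:bad}
c\not\subseteq S_x\quad\text{or}\quad f_x(c)\ne f_x(S_x).
\end{equation}
Let $i$ send $(x,S_x)$ whenever she is recommended $(x,c)$. This affects neither the votes nor $d_y$. Take any $m$ in the support with $m_i=(x,c)$.

If $d_x(m)=0$, then $i\notin K_x(m)$. Indeed, membership would give $c\subseteq K_x(m)\subseteq S_x$ by (B) and $f_x(c)=f_x(S_x)$ by \eqref{eq:level}, contradicting \eqref{eq:bad}. Hence $K_x(m)$ remains a bloc and the outcome is unchanged.

If $d_x(m)>0$, then $V_x=S_x$ by (A), and the deviation adds $i$ to $L_x$. So $d_x$ falls strictly and $g_x$ rises.

The second case occurs at $m^*$, so the deviation is profitable, a contradiction. Both deficits thus vanish on the support, and \eqref{eq:GB} and \eqref{eq:level} give $g(m)=f(S)$ there. \qed

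\section{Comparing equilibria across profiles}\label{app:chains}

\noindent\textit{Proof of Lemma \ref{lem:chains}.} We use the fixed point theorem of \citet{Fan52} and \citet{Gli52}: a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has a closed graph and nonempty convex values.

Let $\Sigma_i$ be the set of Borel probability measures on $M_i$. It is convex, and it is compact and metrizable in the weak topology. For $\sigma\in\prod_i\Sigma_i$, let $G(\sigma)$ be the probability of $a$. The function $G$ is continuous, and affine in each $\sigma_i$. At the profile $S$, agent $i$ has payoff $u_i^S=G$ if $i\in S$ and $u_i^S=1-G$ otherwise. Define the regrets
\[
r_i^S(\sigma)=\max_{\beta\in\Sigma_i}u_i^S(\beta,\sigma_{-i})-u_i^S(\sigma)\in[0,1],\qquad r^S(\sigma)=\max_i r_i^S(\sigma).
\]
They are continuous, and $\sigma$ is an equilibrium at $S$ exactly when $r^S(\sigma)=0$.

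\medskip
\noindent\textbf{Step 1: moves.} Let
\[
\Phi_i^S(\sigma)=\bigl\{(1-\rho)\sigma_i+\rho\beta:\ \rho=r_i^S(\sigma),\ \beta\text{ is a best reply of $i$ to $\sigma_{-i}$ at $S$}\bigr\}.
\]
This correspondence has a closed graph and nonempty convex values. Replacing $\sigma_i$ by an element of $\Phi_i^S(\sigma)$ is called a \emph{move} of $i$, of size $\rho=r_i^S(\sigma)$. A move of size $\rho$ raises the mover's payoff by exactly $\rho^2$. It changes the expectation of any continuous function $M\to[0,1]$ by at most $\rho$. It therefore changes each agent's regret by at most $2\rho$.

\medskip
\noindent\textbf{Step 2: chains.} Fix $T\ge2$. An \emph{$S$-chain} is a sequence $\sigma^0,\dots,\sigma^{nT}$ such that, for each $t=(k-1)n+i$ with $1\le k\le T$ and $i\in I$:
\begin{itemize}
\item[--] if $i\in S$, then $\sigma^t$ is obtained from $\sigma^{t-1}$ by a move of $i$;
\item[--] if $i\notin S$, then $\sigma^{t-1}$ is obtained from $\sigma^{t}$ by a move of $i$.
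\end{itemize}
Let $\rho_t$ be the size of this move. In both cases $G(\sigma^t)-G(\sigma^{t-1})=\rho_t^2$, so $G$ is nondecreasing along the chain.

Call the $n$ moves with a given $k$ \emph{round} $k$, and let $\delta_k$ be the sum of $\rho_t^2$ over that round. Each agent's regret equals the size of her move at one of the profiles $\sigma^{(k-1)n},\dots,\sigma^{kn}$. Step 1 and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:round}
r^S(\sigma^{kn})\le3\sum_{t\text{ in round }k}\rho_t\le3\sqrt{n\delta_k}.
\end{equation}
By compactness and continuity, there are numbers $\eta_T\to0$ such that, for all $S$ and $\sigma$,
\[
r^S(\sigma)\le3\sqrt{n/(T-1)}\quad\Longrightarrow\quad \elo(S)-\eta_T\le G(\sigma)\le\ehi(S)+\eta_T.
\]
Since $\sum_k\delta_k\le1$, some $k\le T-1$ has $\delta_k\le1/(T-1)$. By \eqref{eq:round}, the implication applies to $\sigma^{kn}$. Moreover, $G(\sigma^0)\le G(\sigma^{kn})$ and $G(\sigma^{nT})\ge G(\sigma^{kn})+\delta_T$. Applying \eqref{eq:round} to round $T$, we find that every $S$-chain satisfies
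\begin{equation}\label{eq:ends}
G(\sigma^0)\le\ehi(S)+\eta_T,\qquad G(\sigma^{nT})\ge\elo(S)-\eta_T+\frac{r^S(\sigma^{nT})^2}{9n}.
\end{equation}

\medskip
\noindent\textbf{Step 3: joining three chains.} We claim that some strategy profile is at once the end of a $C$-chain, the end of a $D$-chain, and the start of a $U$-chain.

A sequence in which agents change strategy in the above order is described by an array $(s_i^k)$, with $i\in I$ and $0\le k\le T$, where $s_i^k\in\Sigma_i$ is the strategy of $i$ after round $k$. Each $\sigma^t$ is made up of entries of this array. The sequence is an $S$-chain exactly when, for all $t=(k-1)n+i$,
\[
s_i^k\in\Phi_i^S(\sigma^{t-1})\ \text{ if }i\in S,\qquad s_i^{k-1}\in\Phi_i^S(\sigma^{t})\ \text{ if }i\notin S.
\]
We say that each such condition \emph{governs} the entry on its left. No entry is governed twice. The initial entry $s_i^0$ is governed only if $i\notin S$, and the final entry $s_i^T$ only if $i\in S$.

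Take three arrays, for $C$, $D$ and $U$. For each $i$, identify her final entry in the first, her final entry in the second and her initial entry in the third. The shared entry is governed by the first array only if $i\in C$, by the second only if $i\in D$, and by the third only if $i\notin U$. The sets $C$, $D$ and $I\setminus U$ are pairwise disjoint, so it is still true that no entry is governed twice.

On the product of the strategy spaces of all entries, define a correspondence that assigns to each governed entry the set in its condition, and to each other entry an arbitrary constant. It satisfies the hypotheses of the fixed point theorem. A fixed point gives the three chains.

\medskip
\noindent\textbf{Step 4: the limit.} Let $T\to\infty$, and let $\sigma$ be a limit point of the shared profiles found in Step 3. By \eqref{eq:ends},
\[
\elo(C)+\frac{r^C(\sigma)^2}{9n}\le G(\sigma)\le\ehi(U),\qquad \elo(D)+\frac{r^D(\sigma)^2}{9n}\le G(\sigma).
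\]
Thus $\elo(C)\le\ehi(U)$. If $\elo(C)=\elo(D)=\ehi(U)$, then $G(\sigma)$ equals this number and $r^C(\sigma)=r^D(\sigma)=0$. Each agent $i$ lies outside $C$ or outside $D$, so $r_i^\emptyset(\sigma)$ equals $r_i^C(\sigma)$ or $r_i^D(\sigma)$. Hence $\sigma$ is an equilibrium at $\emptyset$. \qed

\section{The Joint draw mechanism}\label{app:JD}

\noindent\textit{Proof of Proposition \ref{prop:JD}.} Fix $S$, and let $x$ be the option for which $S_x$ is winning. If all members of $S_x$ vote for $x$ and nominate $S_x$, then the core lies in $S_x$ and $x$ wins, whatever the others send. So a pure equilibrium exists. Let $\mu$ be any correlated equilibrium. We show that $x$ wins with probability one.

\medskip
\noindent\textbf{Case 1: $S_x=I$.} Consider the following deviation of agent $i$. Whenever she is recommended to vote for $y$, she votes for $x$, chooses her guess uniformly at random, and keeps $c_i$ and $z_i$. The core, the leader and the draw are unchanged.

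The deviation never turns the outcome $x$ into $y$. If the core was unanimous for $x$, it remains so. Otherwise the core was divided, and the deciding agent voted for $x$ and so was not $i$. After the deviation, either the core is unanimous for $x$, or the same agent decides, or $i$ decides as leader. In each case $x$ wins.

Now take a profile at which $y$ wins. If the core is unanimous for $y$, the leader obtains $x$ by changing her vote and guessing $\omega$. If the core is divided, the deciding agent obtains $x$ by changing her vote and keeping her guess. In either case, some agent's deviation yields $x$ with probability at least $1/N$ at this profile. The profile therefore cannot be in the support of $\mu$.

\medskip
\noindent\textbf{Case 2: $S_y\ne\emptyset$.} Let $\hat g_x(v,c)$ be the probability of $x$ when the draw is uniform, and let $\hat g_y=1-\hat g_x$. It does not depend on the guesses. It equals $0$ or $1$ if the core is unanimous. If the core is divided,
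\begin{equation}\label{eq:avg}
\hat g_x(v,c)=\frac1N\,\mathbf 1\{v_k=x\}+\frac{N-1}{Nn^2}\,P_x(v,c),
\end{equation}
where $P_x$ counts the pairs $(j,h)$ for which rule 3 selects $x$. The pair $(i,i)$ always selects $v_i$, so every vote has positive weight in \eqref{eq:avg}.

\smallskip
\noindent\textit{Reduction to a uniform draw.} Let $\nu$ be the marginal of $\mu$ on votes and nominations. An agent who chooses $z_i$ uniformly at random makes the draw uniform and independent of all votes, nominations and guesses. This deviation is unprofitable for a member of $S_x$, so $E_\mu g_x\ge E_\nu\hat g_x$. It is unprofitable for a member of $S_y$, so the reverse inequality holds as well. Thus
\[
E_\mu g_x=E_\nu\hat g_x.
\]
An agent can combine this randomization with any replacement of $(v_i,c_i)$. It follows that $\nu$ is a correlated equilibrium of the mechanism $\hat g$.

\smallskip
\noindent\textit{Votes.} In $\hat g$, switching to a sincere vote never hurts. It strictly helps if the agent is in the core or if the core is divided. As the core is winning and $S_y$ is not, each profile in the support of $\nu$ is of one of two types:
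\begin{enumerate}
\item[(I)] the core is contained in $S_x$ and votes unanimously for $x$;
\item[(II)] the core is divided and all agents vote sincerely.
\end{enumerate}

\noindent\textit{Nominations.} Suppose that a profile of type (II) occurs. There $S_x$ is not closed, since otherwise it would contain the core. So some $i\in S_x$ sends $(x,c)$ with $c\not\subseteq S_x$. Let her send $(x,S_x)$ whenever she is recommended $(x,c)$.

At a profile of type (I) with this recommendation, $i$ is outside the core $K$, because $c\not\subseteq K$. Hence $K$ stays closed, the new core lies in $K$, and $x$ still wins.

At a profile of type (II), we have $\hat g_x<1$. The new core is winning, so it meets $S_x$ and is not unanimous for $y$. If it is unanimous for $x$, she gains. If it is divided, all pairs $(i,h)$ now select $x$, whereas at least one selected $y$ before, and the other pairs are unaffected. Even if the leader changes, \eqref{eq:avg} rises by at least
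\[
\frac{N-1}{Nn^2}-\frac1N=\frac1{Nn^2}>0.
\]
The deviation is profitable, a contradiction. Only type (I) occurs, so $E_\mu g_x=E_\nu\hat g_x=1$. \qed

\section{Proofs of the extensions}\label{app:ext}

\noindent\textit{Proof of Proposition \ref{prop:scc}.} Sufficiency follows from Proposition \ref{prop:GB}. For necessity, take a mechanism as in the statement and define
\[
\ell(S)=\max_{C\subseteq S}\elo(C),\qquad u(S)=\min_{U\supseteq S}\ehi(U).
\]
Both functions are monotone, and Lemma \ref{lem:chains} gives $\elo\le\ell\le u\le\ehi$. Put $\theta_S=(|S|+1)/(n+2)$ and $f(S)=(1-\theta_S)\ell(S)+\theta_Su(S)$. Then $f(S)\in F(S)$, since $F(S)$ is an interval. For $C\subsetneq U$,
\begin{align*}
f(U)-f(C)={}&(1-\theta_C)\bigl(\ell(U)-\ell(C)\bigr)+\theta_C\bigl(u(U)-u(C)\bigr)\\
&+(\theta_U-\theta_C)\bigl(u(U)-\ell(U)\bigr).
\end{align*}
So $f$ is monotone, and $f(C)=f(U)$ forces $\ell(C)=u(U)=f(C)$.

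Suppose that $C$ and $D$ are disjoint and nonempty, with $f(C)=f(D)=f(C\cup D)=\lambda$. Then $\ell(C)=\ell(D)=u(C\cup D)=\lambda$. So there are $C'\subseteq C$, $D'\subseteq D$ and $U\supseteq C\cup D$ with $\elo(C')=\elo(D')=\ehi(U)=\lambda$. Lemma \ref{lem:chains} gives $\lambda\in F(\emptyset)$, so $\lambda=0=f(\emptyset)$. Non-redundancy is trivial when $C$ or $D$ is empty, so it holds for $a$. The construction is symmetric in the options, since $1-\theta_{I\setminus S}=\theta_S$, so it holds for $b$ too. \qed

\bigskip
\noindent\textit{Proof of Proposition \ref{prop:many}.} In case (a), let the agent choose from the range. In case (b), use the JD mechanism on the two options.

Conversely, suppose that a regular mechanism implements $f$. We first show that $f$ is Maskin monotonic. Let $f(R)=x$, and let $R'$ be a profile in which, for every agent, each option below $x$ in $R$ remains below $x$. For each integer $t\ge1$, represent $R$ by utilities equal to $0$ at $x$, at least $1$ above $x$, and in $[-1/t,0)$ below $x$. Take an equilibrium $\sigma^t$. It selects $x$ surely, so no deviation gives an agent probability more than $1/t$ of options that she ranks above $x$ in $R$. A limit point of $(\sigma^t)$ selects $x$ surely, and no deviation from it gives her such options with positive probability. It is thus an equilibrium at $R'$, and $f(R')=x$.

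On the domain of all strict rankings, a Maskin monotonic SCF is strategy-proof \citep{MS77}. A strategy-proof SCF with at least three options in its range is dictatorial on that range \citep{Gib73,Sat75}. This gives (a) unless the range has exactly two options, the case of one option being trivial.

Let the range be $\{a,b\}$. Suppose that some message profile gives another option probability $q>0$. Give all agents the same utility function, equal to $1$ at that option and with distinct values in $[0,q/2]$ elsewhere. A message profile that maximizes this common payoff is an equilibrium. Its payoff is at least $q$, so it selects neither $a$ nor $b$ surely, a contradiction. The mechanism therefore uses only $a$ and $b$. Its equilibria, and hence $f$, depend only on the preferences between these two options. Proposition \ref{prop:det} gives (b). \qed

\bigskip
\noindent\textit{Proof of Proposition \ref{prop:weak}.} Under either hypothesis the mechanism implements $f$ in mixed Nash equilibrium, so $f$ is monotone and neutral. Suppose that there is no dictator. Then no singleton is winning, so $I\setminus\{i\}$ is winning for every $i$.

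\smallskip
\noindent\textit{Rationalizability.} Let $Q=\prod_jQ_j$ be the rationalizable set at the profile $I\setminus\{i\}$, so that $g=1$ on $Q$. Against some belief on $Q_{-i}$, a best reply gives $i$ her worst outcome. All her messages are then best replies to that belief, so $Q_i=M_i$. Since $g=1$ on $Q$, the set $Q$ also has the best reply property at the profile $I$. As $i$ was arbitrary, every message is rationalizable at $I$. Hence $g$ is identically $1$, a contradiction.

\smallskip
\noindent\textit{Coarse correlated equilibrium.} Say that strategies for a coalition \emph{force} $a$ if they yield $a$ surely whatever the others send. Let $C$ be winning, and treat $C$ and $I\setminus C$ as the two players of a zero-sum game. The product of their optimal strategies is a correlated equilibrium at $C$, so the value is $1$. Hence some pure profile $m^C$ of the members of $C$ forces $a$.

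The next step is a duality argument in the manner of \citet{Myerson97}. At the profile $I$, the maximum of $E_\mu(1-g)$ over coarse correlated equilibria is zero. By linear programming duality, there are weights $\lambda_i\ge0$ and mixed messages $\tau_i$ with
\[
\sum_i\lambda_i\bigl(g(\tau_i,m_{-i})-g(m)\bigr)\ge1-g(m)\qquad\text{for all }m.
\]
Let $J=\{i:\lambda_i>0\}$. Averaging over $m_J$ drawn from $\tau_J$ makes the left side zero, so $\tau_J$ forces $a$. The inequality also shows that $g(m)=1$ implies $g(\tau_i,m_{-i})=1$ for each $i\in J$. Replacing messages one at a time, we see that $(\tau_{C\cap J},m^C_{C\setminus J})$ forces $a$ for every winning $C$.

Let $J$ play $\tau_J$, let $C\setminus J$ play $m^C_{C\setminus J}$, and let the others play anything. The outcome is $a$, and nobody outside $C\cap J$ can change it. This is an equilibrium at the profile $C\cap J$, so $C\cap J$ is winning. The previous paragraph, applied to $C\cap J$, shows that $\tau_{C\cap J}$ forces $a$. In particular $\tau_{J\setminus\{i\}}$ forces $a$ for every $i$. Any strategy profile extending $\tau_J$ is then an equilibrium at $\emptyset$ with outcome $a$, a contradiction. \qed

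\end{document}
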